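\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathcal M}
\newcommand{\ee}{\mathbf e}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\0}{\mathbf 0}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
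\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Dirichlet's theorem with two exponents]{Dirichlet's theorem with two exponents:\\ linear forms and the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m,n\in\N$, we find the pairs $(a,A)\in\R^2$ for which there is a constant $\kappa$ such that, for all large $Q$ and every real $m\times n$ matrix $X$, the inequality $\|X\qq-\pp\|<\kappa\|\qq\|^{1-a}Q^{-A}$ has an integer solution with $1\leq\|\qq\|\leq Q$. Fishman and Simmons did this for $n=1$, with an unspecified constant. When $n=1$, $0<a<1$, and $A$ is critical, we prove that the optimal constant is exactly $1$ and is attained. When $m>n$ and $n\nmid m$, it is larger than $1$ and lies between powers of two Hadamard maximal determinants. We also settle the critical case of the non-uniform problem, which Fishman and Simmons left open, and we extend the main result to approximating functions which are not powers.
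\end{abstract}

\maketitle

\section{Introduction}

Fix $m,n\in\N$, let $\MM$ be the space of real $m\times n$ matrices, and let $\|\cdot\|$ be the max norm. By Dirichlet's theorem, for each $X\in\MM$ and each real $Q\geq1$ one can find $\pp\in\Z^m$ and $\qq\in\Z^n$ with
\begin{equation}\label{dirichlet}
1\leq\|\qq\|\leq Q,\qquad \|X\qq-\pp\|<Q^{-n/m}.
\end{equation}
This paper concerns versions of \eqref{dirichlet} in which the error is allowed to depend on $\|\qq\|$ as well as on $Q$. For $n=1$, the following terminology is that of Fishman and Simmons \cite{FS}.

\begin{definition}\label{definition}
Let $\Psi:\N\times\N\to(0,\infty)$ and $Q_0\in\N$. A matrix $X\in\MM$ is \emph{$(\Psi,Q_0)$-approximable} if for every integer $Q\geq Q_0$ there are $\pp\in\Z^m$ and $\qq\in\Z^n$ with
\begin{equation}\label{approximable}
1\leq\|\qq\|\leq Q,\qquad \frac{\|X\qq-\pp\|}{\|\qq\|}<\Psi(\|\qq\|,Q).
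\end{equation}
It is \emph{$\Psi$-approximable} if such a $Q_0$ exists. The space $\MM$ is \emph{uniformly $\Psi$-approximable} if a single $Q_0$ serves for all its elements. We write $\Psi_{a,A}(q,Q)=q^{-a}Q^{-A}$.
\end{definition}

Work on improving \eqref{dirichlet} has mostly dealt with errors depending on $Q$ alone, from Davenport and Schmidt \cite{DS} to the zero-one laws of \cite{KW,SY}. The functions $\Psi_{a,A}$ occur in Kleinbock and Merrill's Dirichlet theorem for spheres \cite{KMe}. The closest earlier result is the main theorem of \cite{FS}. It finds, for each $a$, the largest $A$ such that $\R^d$ is uniformly $\kappa\Psi_{a,A}$-approximable for some $\kappa$; when $0\leq a\leq1$, this is $A=(1+a+\cdots+a^{d-1})^{-1}$. To our knowledge, systems of linear forms, the value of $\kappa$, and the behavior of individual points at the critical exponent have not been treated since. We take up these three questions in turn.

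\begin{theorem}\label{theoremexponent}
With the convention $0^0=1$, let
\[
f_{m,n}(a)=\begin{cases}
\max(1,n/m)+|a| & a\leq0\\[2pt]
n\Big/\sum_{i=0}^{m-1}a^{\lfloor i/n\rfloor} & 0\leq a\leq1\\[2pt]
1+n/m-a & 1\leq a\leq1+n/m\\[2pt]
0 & a\geq1+n/m.
\end{cases}
\]
Then $\MM$ is uniformly $\kappa\Psi_{a,A}$-approximable
\begin{itemize}
\item[(i)] for every $\kappa>0$, if $A<f_{m,n}(a)$;
\item[(ii)] for no $\kappa>0$, if $A>f_{m,n}(a)$;
\item[(iii)] for all large $\kappa$ but not for small $\kappa$, if $A=f_{m,n}(a)$.
\end{itemize}
\end{theorem}

Thus for $0\leq a<1$, Dirichlet's exponent $n/m$ can be increased exactly when $m>n$. The substance of the theorem is (iii) for $0\leq a<1$, which is proved in Section \ref{sectionexponent}. The other cases reduce to it much as in \cite{FS}:

\begin{proof}
Changing $A$ multiplies $\Psi_{a,A}$ by a power of $Q$, so (iii) implies (i) and (ii). Let $A=f_{m,n}(a)$ and $1\leq q\leq Q$.

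Suppose $a\geq1$. Then $\kappa=1$ works. Indeed, if $a\leq1+n/m$ then $\Psi_{a,A}(q,Q)\geq\Psi_{1,n/m}(q,Q)$ and \eqref{dirichlet} applies, and otherwise we can take $\qq=\ee_1$. Moreover $\Psi_{a,A}(q,Q)\leq q^{-1-n/m}$. There exist badly approximable matrices, i.e.\ matrices with $\inf_{\pp,\,\qq\neq\0}\|\qq\|^{n/m}\|X\qq-\pp\|>0$ \cite[Chapter II]{Schmidt}, and these are not $\kappa\Psi_{a,A}$-approximable for small $\kappa$.

Suppose $a<0$. Then $\Psi_{a,A}(q,Q)=(q/Q)^{|a|}Q^{-f_{m,n}(0)}$, so the negative assertion follows from the case $a=0$. So does the positive one, at the cost of a factor $2^{|a|}$: multiplying $(\pp,\qq)$ by $\lfloor Q/\|\qq\|\rfloor$ preserves $\|X\qq-\pp\|/\|\qq\|$ and brings $\|\qq\|$ into $[Q/2,Q]$.
\end{proof}

Next we remove the multiplicative constant from the theorem of Fishman and Simmons. Along the whole arc $0<a\leq1$, the best constant is the same as in Dirichlet's theorem.

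\begin{theorem}\label{theoremone}
Fix $d\in\N$ and $a\leq1$, and let $A=f_{d,1}(a)$. If $0<a\leq1$, then $\R^d$ is uniformly $\kappa\Psi_{a,A}$-approximable if and only if $\kappa\geq1$. If $a\leq0$, then it is so if and only if $\kappa>1/2$.
\end{theorem}

The new range is $0<a<1$. There the theorem says that once $Q\geq Q_0(d,a)$, every $\xx\in\R^d$ has an approximation
\begin{equation}\label{constantone}
\left\|\xx-\frac\pp q\right\|<q^{-a}Q^{-1/(1+a+\cdots+a^{d-1})},\qquad1\leq q\leq Q.
\end{equation}

For matrices, the constant $1$ can fail. Throughout the paper we write
\[
m=s+kn,\qquad 1\leq s\leq n,\quad k\geq0.
\]
Let $H_j$ be the largest determinant of a $j\times j$ matrix with entries in $[-1,1]$. Then $H_1=1$, $H_2=2$, and $H_j\leq H_{j+1}\leq(j+1)H_j$, while $H_j\leq j^{j/2}$ by Hadamard's inequality.

\begin{theorem}\label{theoremhadamard}
Fix $0<a<1$, and let $A=f_{m,n}(a)$ and $\theta=A(1-a^k)/n$. Let $\kappa_{m,n}(a)$ be the infimum of those $\kappa$ for which $\MM$ is uniformly $\kappa\Psi_{a,A}$-approximable.
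\begin{itemize}
\item[(i)] Every $X\in\MM$ is $(H_m^\theta\Psi_{a,A},1)$-approximable. Hence $\kappa_{m,n}(a)\leq H_m^\theta$.
\item[(ii)] We have $\kappa_{m,n}(a)\geq1$. If $n\nmid m$, then $\kappa_{m,n}(a)\geq H_n^\theta$.
\end{itemize}
\end{theorem}

In particular, $\kappa_{m,n}(a)=1$ if $m\leq n$, and $\kappa_{m,n}(a)>1$ if $m>n$ and $n\nmid m$. For $m=n+1$, the ratio of the two bounds is at most $(n+1)^{1/n}$, which tends to $1$.

Fishman and Simmons asked whether the negative part of (iii) is witnessed by a single point, so that the word ``uniformly'' could be dropped. This turns out to be so precisely when $a\geq1$.

\begin{theorem}\label{theorempointwise}
Fix $a\in\R$ and let $A=f_{m,n}(a)$.
\begin{itemize}
\item[(i)] If $a<1$, then every $X\in\MM$ is $\epsilon\Psi_{a,A}$-approximable for every $\epsilon>0$. If $a\geq1$, this is false.
\item[(ii)] If $\epsilon:\N\to(0,\infty)$ tends to $0$, then the matrices which are approximable with respect to $(q,Q)\mapsto\epsilon(Q)\Psi_{a,A}(q,Q)$ form a meager set.
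\end{itemize}
Consequently, for $(a,A)\in\R^2$, all matrices are $\Psi_{a,A}$-approximable if and only if $A\leq f_{m,n}(a)$.
\end{theorem}

Finally, our method is not confined to powers. Let $\phi:[1,\infty)\to(0,1]$ be a nondecreasing function such that $\phi(t)/t$ is nonincreasing; such a function is continuous. Call a sequence $1\leq t_1\leq\cdots\leq t_m$ \emph{admissible} if
\begin{equation}\label{admissible}
\prod_{i=1}^{j-n}\phi(t_i)\prod_{i=j-n+1}^jt_i\geq1\qquad(n<j\leq m),
\end{equation}
and let $R(\phi)\in[1,\infty)$ be the supremum of $\prod_{i=1}^m\phi(t_i)^{-1/n}$ over all admissible sequences.

\begin{theorem}\label{theoremgeneral}
There is a constant $C\geq1$, depending only on $m$ and $n$, such that for every $\phi$ as above:
\begin{itemize}
\item[(i)] For every $X\in\MM$, the inequality $\|X\qq-\pp\|<\phi(\|\qq\|)$ has an integer solution with $1\leq\|\qq\|\leq CR(\phi)$.
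\item[(ii)] For some $X\in\MM$, the inequality $\|X\qq-\pp\|<\phi(\|\qq\|)/C$ has no integer solution with $1\leq\|\qq\|\leq R(\phi)/C$.
\end{itemize}
If $n=1$, then $R(\phi)=g^{\circ m}(1)$, where $g^{\circ m}$ is the $m$th iterate of $g(t)=t/\phi(t)$.
\end{theorem}

\begin{remark*}
We do not know whether \eqref{constantone} holds for all $Q\geq1$; for small $Q$ we only have Theorem \ref{theoremhadamard}(i). We also do not determine the optimal constant when $m>n\geq2$ or when $a>1$.
\end{remark*}

\section{Proof of Theorem \ref{theoremgeneral}}\label{sectiongeneral}

\begin{convention*}
We write $U\lesssim V$ if $U/V$ is bounded above by a constant, and $U\asymp V$ if $U\lesssim V\lesssim U$. In this section the constants depend only on $m$ and $n$. Later they may depend on other fixed parameters, such as $a$, but never on $X$ or $Q$. The letters $\pp$ and $\qq$ always denote integer vectors.
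\end{convention*}

As in \cite{FS}, we play an upper bound for the product of the sizes of independent errors $X\qq-\pp$ against lower bounds for the corresponding denominators. The upper bound is Minkowski's second theorem for a finite union of cosets of $\Z^m$. For $n=1$ it is due to Aliev and Henk \cite{AH}. The proof below is the classical centroid argument.

\begin{lemma}\label{lemmaminima}
Let $Q\geq1$, and suppose that $X\qq\notin\Z^m$ whenever $1\leq\|\qq\|\leq Q$. Let
\[
P=\{X\qq-\pp:\pp\in\Z^m,\ \|\qq\|\leq Q\}\supset\Z^m.
\]
For $i=1,\ldots,m$, let $\yy_i=X\qq_i-\pp_i$ be a shortest element of $P$ outside the span $W_{i-1}$ of $\yy_1,\ldots,\yy_{i-1}$, and let $r_i=\|\yy_i\|$. Then $0<r_1\leq\cdots\leq r_m\leq1$ and
\[
r_1\cdots r_m<Q^{-n}.
\]
\end{lemma}

\begin{proof}
The first assertion is clear. Let $K=(0,1)^m$, and for $\zz\in K$ let $c_j(\zz)\in K$ be the centroid of $K\cap(\zz+W_j)$. Put $r_0=0$ and
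\[
F(\zz)=\sum_{j=0}^{m-1}(r_{j+1}-r_j)c_j(\zz),\qquad S=F(K).
\]
In coordinates relative to the basis $\yy_1,\ldots,\yy_m$, the $i$th coordinate of $F(\zz)$ is $r_iz_i$ plus a Borel function of $z_{i+1},\ldots,z_m$. So $\Vol(S)=r_1\cdots r_m$ by Fubini's theorem.

Suppose $\zz-\zz'\in W_i\setminus W_{i-1}$. Then $F(\zz)-F(\zz')\notin W_{i-1}$. Also $c_j(\zz)=c_j(\zz')$ for $j\geq i$, so $\|F(\zz)-F(\zz')\|<r_i$. Hence $F(\zz)-F(\zz')\notin P$. It follows that the sets
\[
S+X\qq-\pp\qquad(\qq\in\{0,\ldots,\lfloor Q\rfloor\}^n,\ \pp\in\Z^m)
\]
are pairwise disjoint, and therefore $(\lfloor Q\rfloor+1)^n\Vol(S)\leq1$.
\end{proof}

\begin{lemma}\label{lemmadeterminant}
Let $j>n$, and let $\yy_i=X\qq_i-\pp_i$ $(1\leq i\leq j)$ be linearly independent. Suppose that $\|\yy_i\|\leq r_i$ and $\|\qq_i\|\leq t_i$, where $1\leq t_1/r_1\leq\cdots\leq t_j/r_j$. Then
\[
\prod_{i=1}^{j-n}r_i\prod_{i=j-n+1}^jt_i\geq\frac1{H_j}\cdot
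\]
\end{lemma}

\begin{proof}
The integer matrix with columns $(\pp_i,\qq_i)$ has rank $j$. Among its $\qq$-rows choose $n'\leq n$ which form a basis of the span of all the $\qq$-rows, and add $j-n'$ of the $\pp$-rows so as to obtain a nonsingular matrix. Its determinant has modulus at least $1$. This modulus is unchanged when the $\pp$-rows are replaced by the corresponding $\yy$-rows.

Now divide the $\qq$-rows by $\sigma=t_{j-n}/r_{j-n}\geq1$. The $i$th column then has norm at most $\max(r_i,t_i/\sigma)$, which equals $r_i$ for $i\leq j-n$ and $t_i/\sigma$ for $i>j-n$. So
\[
1\leq\sigma^{n'-n}H_j\prod_{i=1}^{j-n}r_i\prod_{i=j-n+1}^jt_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (i)]
Let $Q=H_m^{m/n}R(\phi)$, and suppose that $X$ has no solution with $1\leq\|\qq\|\leq Q$. Apply Lemma \ref{lemmaminima}. We have $r_i\geq\phi(\max(1,\|\qq_i\|))$, since $r_i=1$ if $\qq_i=\0$. If $r_i<\sup\phi$, let $t_i$ be the largest solution of $\phi(t_i)=r_i$, so that $t_i\geq\|\qq_i\|$. For the remaining indices, let $t_i$ be one and the same very large number.

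The left side of \eqref{admissible} is at least $1/H_m$ for each $j$. This follows from Lemma \ref{lemmadeterminant} if $r_j<\sup\phi$, and from the size of $t_j$ otherwise. So the sequence $(H_mt_i)$ is admissible. But
\[
\prod_{i=1}^m\phi(H_mt_i)\leq H_m^m\,r_1\cdots r_m<H_m^mQ^{-n}=R(\phi)^{-n},
\]
contrary to the definition of $R(\phi)$.
\end{proof}

For (ii) we need the following consequence of the nondivergence estimate of Kleinbock and Margulis, in the form stated in \cite[Theorem 3.1]{KM}.

\begin{itemize}
\item[(N)] Let $h:\R^{mn}\to\SL_{m+n}(\R)$ have affine entries, let $B$ be a ball, and let $0<\rho\leq1$. Suppose that $\sup_{\xi\in B}\|h(\xi)\ww\|\geq\rho$ for every nonzero $\ww$ in every exterior power of $\Z^{m+n}$. Then for some $\xi\in B$, all nonzero vectors of $h(\xi)\Z^{m+n}$ have norm $\gtrsim\rho$.
\end{itemize}

\begin{proof}[Proof of (ii)]
Choose an admissible sequence such that, with $r_i=\phi(t_i)$,
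\[
R:=(r_1\cdots r_m)^{-1/n}\geq R(\phi)/2.
\]
For $\xi=(\xi_1,\ldots,\xi_m)\in(\R^n)^m$, let $h(\xi)\in\SL_{m+n}(\R)$ have columns
\[
(r_i\ee_i,\ t_i\xi_i)\quad(1\leq i\leq m),\qquad(\0,\ R\ee_\nu)\quad(1\leq\nu\leq n).
\]

\begin{claim}
The hypothesis of {\rm(N)} holds on the unit ball with $\rho\asymp1$.
\end{claim}

\begin{proof}
The coordinates of $h(\xi)\ww$ are polynomials in $\xi$ of bounded degree, so it is enough to find a coefficient of modulus at least $1$. Index the coordinates of $\ww$ by pairs $I\subset\{1,\ldots,m\}$, $J\subset\{1,\ldots,n\}$, and choose a pair with $w_{I,J}\neq0$. Let $j=\#I$ and $l=\min(j,n-\#J)$. Let $I'$ consist of the $l$ largest elements of $I$, and let $\pi$ be an injection of $I'$ into the complement of $J$.

Consider the monomial $\prod_{i\in I'}\xi_{i,\pi(i)}$ in the coordinate of $h(\xi)\ww$ with index $(I\setminus I',J\cup\pi(I'))$. Only $w_{I,J}$ contributes to its coefficient, which has modulus
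\begin{equation}\label{coefficient}
|w_{I,J}|\,R^{\#J}\prod_{i\in I\setminus I'}r_i\prod_{i\in I'}t_i\ \geq\ R^{\#J}\prod_{i=1}^{j-l}r_i\prod_{i=j-l+1}^jt_i.
\end{equation}
If $l=j$, this is at least $1$. Otherwise $\#J=n-l$. Let $\Pi=r_1\cdots r_j\geq R^{-n}$, and let $\sigma_i=t_i/r_i$, with $\sigma_i=1$ for $i\leq0$. The sequence $(\sigma_i)$ is nondecreasing. Also $\sigma_{j-n+1}\cdots\sigma_j\geq1/\Pi$, by \eqref{admissible} if $j>n$ and because $t_i\geq1$ if $j\leq n$. Hence $\sigma_{j-l+1}\cdots\sigma_j\geq\Pi^{-l/n}$, and the right side of \eqref{coefficient} is at least $R^{n-l}\Pi^{1-l/n}\geq1$.
\end{proof}

Let $\xi$ be given by (N). By Mahler's compactness criterion, the unimodular lattice $\Lambda=h(\xi)\Z^{m+n}$ has a basis of vectors of norm $\lesssim1$. By Laplace expansion, we can order it so that the upper left $m\times m$ minor of the basis matrix has modulus $\gtrsim1$. That matrix then factors as
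\[
\begin{pmatrix}G_1&0\\G_2&G_3\end{pmatrix}\begin{pmatrix}I_m&X\\0&I_n\end{pmatrix},
\]
where $G_1,G_2,G_3,G_3^{-1}$ have norm $\lesssim1$. We show that $X$ has the required property.

Let $c>0$ be small in terms of $m$ and $n$. Suppose that $\yy=X\qq-\pp$ and $t=\|\qq\|$ satisfy $1\leq t\leq cR$ and $\|\yy\|<c\phi(t)$. The vector $(G_1\yy,G_2\yy+G_3\qq)$ lies in $\Lambda$, so it equals $h(\xi)(\zz,\zz')$ for some $\zz\in\Z^m$ and $\zz'\in\Z^n$. The first $m$ coordinates give $|z_i|r_i\lesssim c\phi(t)$. If $z_i\neq0$, this forces $\phi(t_i)<\phi(t)$, hence $t_i<t$ and $t_i/r_i\leq t/\phi(t)$. Thus $|z_i|t_i\lesssim ct$ for all $i$, and the last $n$ coordinates give
\[
\|G_3\qq-R\zz'\|\lesssim ct.
\]
Therefore $R\|\zz'\|\lesssim t\leq cR$, so $\zz'=\0$. But then $t\lesssim ct$, a contradiction.
\end{proof}

It remains to compute $R(\phi)$ for $n=1$. The function $g$ is nondecreasing and $g(t)\geq t$. Given an admissible sequence, let $u_j=\prod_{i\leq j}\phi(t_i)^{-1}$. Then $t_j\geq u_{j-1}$, so $u_j=u_{j-1}/\phi(t_j)\leq g(u_{j-1})$, and hence $u_m\leq g^{\circ m}(1)$. Equality holds for the admissible sequence $t_j=g^{\circ(j-1)}(1)$. \qed

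\section{Proof of Theorem \ref{theoremexponent}}\label{sectionexponent}

Fix $0\leq a<1$, and let $b=1-a$ and $A=f_{m,n}(a)$. Then
\begin{equation}\label{Adef}
n/A=n(1+a+\cdots+a^{k-1})+sa^k.
\end{equation}
In particular $b\leq A$, with strict inequality if $a>0$. Given real numbers $\eta>0$ and $Q\geq1$, we call $X$ \emph{$(\eta,Q)$-bad} if
\[
\|X\qq-\pp\|\geq\eta\|\qq\|^b\qquad\text{whenever }1\leq\|\qq\|\leq Q.
\]
For $\eta=\kappa Q^{-A}$, this means that \eqref{approximable} has no solution with $\Psi=\kappa\Psi_{a,A}$.

\begin{proposition}\label{propositionkey}
Let $X$ be $(\eta,Q)$-bad, where $\eta=\kappa Q^{-A}$. Let $\qq_i$ and $r_i$ be as in Lemma \ref{lemmaminima}, and put
\[
t_i=(r_i/\eta)^{1/b},\qquad E_0=t_1\cdots t_s,\qquad
E_l=\prod_{i=1}^{s+(l-1)n}r_i\prod_{i=s+(l-1)n+1}^{s+ln}t_i\quad(1\leq l\leq k).
\]
Then $t_i\geq\max(1,\|\qq_i\|)$, $E_0\geq1$, $E_l\geq1/H_m$, and
\begin{equation}\label{key}
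\kappa^{n/A}\prod_{l=0}^kE_l^{\,ba^{k-l}}<1.
\end{equation}
\end{proposition}

\begin{proof}
Taking $\qq=\ee_1$ shows that $\eta\leq1/2$. The bound on $t_i$ now follows from badness if $\qq_i\neq\0$, and from $r_i=1$ if $\qq_i=\0$. The ratios $t_i/r_i=t_i^a/\eta\geq1$ are nondecreasing, so Lemma \ref{lemmadeterminant} gives $E_l\geq1/H_m$.

The products $\Pi_l=r_1\cdots r_{s+ln}$ satisfy
\[
\Pi_0=\eta^sE_0^b,\qquad\Pi_l=\Pi_{l-1}\,\eta^n(E_l/\Pi_{l-1})^b=\eta^n\Pi_{l-1}^aE_l^b.
\]
By \eqref{Adef}, $\Pi_k=\eta^{n/A}\prod_lE_l^{ba^{k-l}}$. Since $\Pi_k<Q^{-n}$ by Lemma \ref{lemmaminima}, we obtain \eqref{key}.
\end{proof}

\begin{proof}[Large constants succeed]
If some $X$ is $(\kappa Q^{-A},Q)$-bad, then \eqref{key} gives
\[
\kappa^{n/A}<H_m^{b(1+a+\cdots+a^{k-1})}=H_m^{1-a^k}.
\]
So $\kappa=H_m^{A(1-a^k)/n}$ works for all $Q\geq1$. This also proves Theorem \ref{theoremhadamard}(i).
\end{proof}

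\begin{proof}[Small constants fail]
Fix $Q\in\N$, and let $T=CQ$, with $C$ as in Theorem \ref{theoremgeneral}. Let $\phi(t)=\min(1,T^{-A}t^b)$ and
\begin{equation}\label{alphadef}
\alpha_l=A\sum_{i=0}^{l-1}a^i\qquad(l\geq0).
\end{equation}
For $i\geq1$ put $t_i=T^{\alpha_l}$, where $l=\lfloor(i-1)/n\rfloor$. Then $\phi(t_i)=T^{-Aa^l}=t_i/t_{i+n}$. So the left side of \eqref{admissible} telescopes to $t_1\cdots t_n=1$, while $\prod_{i=1}^m\phi(t_i)=T^{-n}$. Hence $R(\phi)\geq T$. Since $b\leq A$, we have $\phi(t)=T^{-A}t^b$ for $t\leq Q$. Theorem \ref{theoremgeneral}(ii) now gives a $(C^{-1-A}Q^{-A},Q)$-bad matrix.
\end{proof}

\section{Proof of Theorem \ref{theoremone}}\label{sectionone}

Here $m=d$ and $n=1$. We first dispose of the elementary cases. If $a\leq0$, the choice $q=Q$ shows that every $\kappa>1/2$ works. The point $(1/(2Q),0,\ldots,0)$ is at distance at least $1/(2Q)$ from every $\pp/q$ with $1\leq q\leq Q$, so $\kappa=1/2$ fails. If $a=1$, then $\kappa=1$ works by \eqref{dirichlet}. No smaller constant does, since $\xx=(N^{-1},\ldots,N^{-d})$ satisfies $\dist(q\xx,\Z^d)\geq1/N$ for $1\leq q<N^d$.

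Let $0<a<1$. The failure of every $\kappa<1$ is part of Theorem \ref{theoremhadamard}(ii), which is proved independently in Section \ref{sectionhadamard}. What remains is the following.

\begin{proposition}
Let $0<a<1$ and $A=f_{d,1}(a)$. For all sufficiently large real $Q$, no point of $\R^d$ is $(Q^{-A},Q)$-bad.
\end{proposition}

The idea is that by \eqref{key}, the successive minima of a bad point lie at widely separated scales, so that all the estimates can be made asymptotically exact. This forces one coordinate of the point to be within $1/Q$ of an integer, and that coordinate can be discarded.

\begin{proof}
We use induction on $d$. For $d=1$ we have $A=1$, and \eqref{dirichlet} applies. Let $d\geq2$ and $\eta=Q^{-A}$, and suppose that $\xx$ is $(\eta,Q)$-bad. All $o(\cdot)$ terms refer to $Q\to\infty$ and are uniform in $\xx$. With $\alpha_j$ as in \eqref{alphadef}, put
\[
T_j=Q^{\alpha_j},\qquad\delta_j=T_{j-1}/T_j=\eta T_{j-1}^b=Q^{-Aa^{j-1}}.
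\]
Thus $T_0=1$, $T_d=Q$, and $T_j=T_{j-1}^a/\eta$. Since $0<a<1$, we have $\delta_j=o(1)$ and $\delta_j=o(\delta_{j+1})$.

Apply Proposition \ref{propositionkey} with $s=1$, $k=d-1$, and $\kappa=1$. Each $E_l$ is bounded below and has a positive exponent in \eqref{key}, so $E_l\asymp1$. From $t_j=E_{j-1}/(r_1\cdots r_{j-1})$ and $r_j=\eta t_j^b$ we get, successively in $j$, that $t_j\asymp T_{j-1}$ and $r_j\asymp\delta_j$. So the unimodular lattice
\[
\Lambda=\{(q\xx-\pp,q):\pp\in\Z^d,\ q\in\Z\}
\]
contains vectors $\vv_j=(\yy_j,q_j)$, $1\leq j\leq d$, with $\yy_1,\ldots,\yy_d$ linearly independent and
\begin{equation}\label{sizes}
\|\yy_j\|\lesssim\delta_j,\qquad|q_j|\lesssim T_{j-1}.
\end{equation}
Let $V$ be their real span. The lattice $\Lambda\cap V$ has a basis whose $j$th member is a combination of $\vv_1,\ldots,\vv_j$ with coefficients in $[-1,1]$. Such a basis has the same properties, so we may assume that $\vv_1,\ldots,\vv_d$ is a basis of $\Lambda\cap V$. Write $\yy_j=q_j\xx-\pp_j$.

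Let $\|\cdot\|_1$ be the sum of the moduli of the standard coordinates on the exterior algebra of $\R^d$. Define $\omega_0=1$ and
\[
\omega_j=\yy_1\wedge\cdots\wedge\yy_j,\qquad D_j=\|\omega_j\|_1,\qquad
\ww_j=\sum_{i=1}^j(-1)^{j-i}q_i\;\yy_1\wedge\cdots\wedge\widehat{\yy_i}\wedge\cdots\wedge\yy_j.
\]
By \eqref{sizes}, $D_j\lesssim1/T_j$. Each coordinate of $\ww_j$ is a $j\times j$ determinant with last row $(q_1,\ldots,q_j)$ and other rows taken from the matrix $(\yy_1,\ldots,\yy_j)$. Row operations replace $\yy_i$ by $-\pp_i$, so these coordinates are integers. Moreover $\ww_j\neq0$, since the $j$ wedge products in the sum are linearly independent, and $q_1\neq0$ because $0<\|\yy_1\|<1$.

The terms of $\ww_j$ with $i<j$ have norm $\lesssim T_i/T_j=o(1)$. Hence
\begin{equation}\label{integrality}
|q_j|D_{j-1}=(1+o(1))\|\ww_j\|_1,\qquad\|\ww_j\|_1\in\{1,2,3,\ldots\}.
\end{equation}
Together with the upper bounds above, this gives $|q_j|\asymp T_{j-1}$ and $D_{j-1}\asymp1/T_{j-1}$.

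\begin{claim}\label{claimlower}
For $1\leq j\leq d$, we have $D_j\geq(1-o(1))\,\eta|q_j|^bD_{j-1}$.
\end{claim}

\begin{proof}
For $j=1$ this follows from badness. Let $j\geq2$. Choose $\zz=\sum_{i<j}c_i\yy_i$, with $c_i\in\R$, so as to minimize $h=\|\yy_j-\zz\|$. Then $\|\zz\|\leq2\|\yy_j\|\lesssim\delta_j$. Replacing $\yy_i$ by $\zz$ in $\omega_{j-1}$ gives $c_i\omega_{j-1}$. As $D_{j-1}\asymp\delta_1\cdots\delta_{j-1}$, it follows that $|c_i|\lesssim\delta_j/\delta_i$, and so
\[
(|c_i|+1)|q_i|\lesssim\delta_jT_i=o(T_{j-1})\qquad(i<j).
\]
The lattice point $(\yy,q)=\vv_j-\sum_{i<j}\lfloor c_i\rfloor\vv_i$ therefore satisfies
\[
q=(1+o(1))q_j,\qquad\|\yy\|\leq h+O(\delta_{j-1}).
\]
In particular $1\leq|q|\leq Q$, so $\|\yy\|\geq\eta|q|^b\asymp\delta_j$. Since $\delta_{j-1}=o(\delta_j)$, we get $h\geq(1-o(1))\eta|q_j|^b$.

By duality, there is a linear form which vanishes on $\yy_1,\ldots,\yy_{j-1}$, takes the value $h$ at $\yy_j$, and has coefficients whose moduli sum to $1$. Contraction with this form sends $\omega_j$ to $\pm h\omega_{j-1}$ and does not increase $\|\cdot\|_1$. So $D_j\geq hD_{j-1}$.
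\end{proof}

By Claim \ref{claimlower} and \eqref{integrality},
\[
T_jD_j\geq(1-o(1))(T_{j-1}D_{j-1})^a\|\ww_j\|_1^b.
\]
Starting from $T_0D_0=1$, we obtain
\begin{equation}\label{Dlower}
QD_d\geq(1-o(1))\|\ww_d\|_1^b.
\end{equation}

\begin{claim}\label{claimupper}
If $Q$ is large enough, then $QD_d<1$.
\end{claim}

\begin{proof}
Complete $\vv_1,\ldots,\vv_d$ to a basis of $\Lambda$. Since $\Lambda$ is unimodular and $D_d=|\det(\yy_1,\ldots,\yy_d)|$, the new vector is, up to sign,
\[
(\yy,q)=(\0,1/D_d)+\sum_{i=1}^dc_i\vv_i\qquad(c_i\in\R).
\]
Changing the $c_i$ by integers, we can arrange that $|c_i|\leq1$ and $c_iq_i\leq0$ for all $i$. Then $1/D_d-O(T_{d-1})\leq q\leq1/D_d$, and so $q\gtrsim Q$. On the other hand,
\[
\|\yy\|\lesssim\delta_d=o(\delta_{d+1})=o(\eta Q^b).
\]
Thus $\|\yy\|<\eta q^b$ for large $Q$, and badness forces $Q<q\leq1/D_d$.
\end{proof}

By \eqref{Dlower} and Claim \ref{claimupper}, the positive integer $\|\ww_d\|_1$ equals $1$ when $Q$ is large. After permuting coordinates, we may assume that $\ww_d=\pm\ee_1\wedge\cdots\wedge\ee_{d-1}$. Substituting $-\pp_i=\yy_i-q_i\xx$ and expanding, we find
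\[
(-\pp_1)\wedge\cdots\wedge(-\pp_d)=\omega_d-\ww_d\wedge\xx=(\pm D_d\pm x_d)\,\ee_1\wedge\cdots\wedge\ee_d.
\]
The left side is integral, so $\dist(x_d,\Z)\leq D_d<1/Q$.

Now $T_{d-1}\to\infty$, and $T_{d-1}^{-f_{d-1,1}(a)}=\eta$. The induction hypothesis, applied with $T_{d-1}$ in place of $Q$, gives an integer $1\leq q\leq T_{d-1}$ such that $\dist(qx_i,\Z)<\eta q^b$ for all $i<d$. For the last coordinate,
\[
\dist(qx_d,\Z)<\frac qQ=\frac{\eta q}{T_{d-1}^a}\leq\eta q^b.
\]
This contradicts the assumption that $\xx$ is $(\eta,Q)$-bad.
\end{proof}

\section{Proof of Theorem \ref{theoremhadamard}}\label{sectionhadamard}

Part (i) was proved in Section \ref{sectionexponent}. For (ii) we use a block matrix version of the example $(1/Q_1,\ldots,1/Q_d)$ of \cite{FS}. When $n\nmid m$ we also need two standard facts about the space of unimodular lattices in $\R^n$. Let $O$ and $O'$ be nonempty open subsets of this space.
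\begin{itemize}
\item[(E)] Let $s<n$. For every sufficiently small $\eta>0$ there is an $s\times(n-s)$ matrix $Y$ such that
\[
\eta^{s/n}\begin{pmatrix}\eta^{-1}I_s&-\eta^{-1}Y\\0&I_{n-s}\end{pmatrix}\Z^n\in O.
\]
\item[(M)] We have $gO\cap O'\neq\emptyset$ for all $g$ outside some compact subset of $\SL_n(\R)$.
\end{itemize}
These follow from the equidistribution of expanding horospheres and from mixing, respectively; see \cite[Theorems 1.1 and 2.1]{KM}.

\begin{lemma}\label{lemmablocks}
Let $B_0,\ldots,B_k\in\GL_n(\R)$, where $\det B_0=1$, and $B_0=I_n$ if $s=n$. Suppose that
\begin{equation}\label{blocks}
\|B_l^{-1}B_{l-1}\zz\|\geq\|B_{l-1}\zz\|^b\qquad(\zz\in\Z^n,\ 1\leq l\leq k).
\end{equation}
If $\lambda$ is the least norm of a nonzero vector of $B_k\Z^n$, then $\kappa_{m,n}(a)\geq\lambda^A$.
\end{lemma}

\begin{proof}
Fix $0<c<1$. For large $Q$, define $\eta$ by $Q=c\lambda\eta^{-1/A}$. We will construct a $(c\eta,Q)$-bad matrix. This is enough, because $c\eta=c^{1+A}\lambda^AQ^{-A}$ and $c$ is arbitrary.

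Let $S_0=\eta^{-s/n}$ and $S_l=S_{l-1}^a/\eta$, so that $S_k=\eta^{-1/A}$ by \eqref{Adef}. Write $\qq=(\qq',\qq'')\in\Z^s\times\Z^{n-s}$. By (E), we can choose $Y=Y(\eta)$ so that the lattice
\[
L=\{(\eta^{-1}(\pp^{(0)}-Y\qq''),\ \qq''):\pp^{(0)}\in\Z^s,\ \qq''\in\Z^{n-s}\}
\]
has the form $S_0(I_n+o(1))B_0\Z^n$ as $Q\to\infty$. If $s=n$, then $Y$ and $\qq''$ are absent and this holds trivially. Let $X$ be the matrix for which $\yy=X\qq-\pp$ consists of the blocks
\[
\yy^{(0)}=\eta\qq'+Y\qq''-\pp^{(0)}\in\R^s,\qquad
\yy^{(l)}=S_l^{-1}B_l^{-1}\qq-\pp^{(l)}\in\R^n\quad(1\leq l\leq k).
\]

Suppose that $1\leq\|\qq\|\leq Q$ and $\|\yy\|<c\eta\|\qq\|^b$. Since $b<A$, we have $\|\yy\|=o(1)$. We show by induction on $l$ that
\begin{equation}\label{near}
\qq=S_lB_l\zz_l+o(\|\qq\|)\qquad\text{for some }\zz_l\in\Z^n\setminus\{\0\}.
\end{equation}
The vector $\uu=\qq-(\eta^{-1}\yy^{(0)},\0)$ belongs to $L$. It is nonzero, since otherwise $\|\yy^{(0)}\|=\eta\|\qq\|\geq\eta\|\qq\|^b$. So $\|\uu\|\gtrsim S_0\to\infty$. As $\|\qq-\uu\|\leq\|\qq\|^b$, it follows that $\|\qq\|\to\infty$ and that \eqref{near} holds for $l=0$.

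Assume \eqref{near} for $l-1$. If $\pp^{(l)}=\0$, then by \eqref{blocks} and the identity $S_{l-1}/S_l=\eta S_{l-1}^b$,
\[
\|\yy^{(l)}\|=(1+o(1))\,\eta S_{l-1}^b\|B_l^{-1}B_{l-1}\zz_{l-1}\|\geq(1-o(1))\,\eta\|\qq\|^b,
\]
which is false for large $Q$. So $\pp^{(l)}\neq\0$, and the identity $\qq=S_lB_l(\pp^{(l)}+\yy^{(l)})$ gives \eqref{near} with $\zz_l=\pp^{(l)}$.

For $l=k$, \eqref{near} yields $\|\qq\|\geq(1-o(1))\lambda S_k>Q$, a contradiction.
\end{proof}

Taking every $B_l$ equal to $I_n$ gives $\kappa_{m,n}(a)\geq1$. This also settles the case $k=0$, where $\theta=0$. So assume that $s<n$ and $k\geq1$.

Let $G$ be an $n\times n$ matrix with entries in $[-1,1]$ and determinant $H_n$. Fix $0<c<1$, let $K$ be large, and define
\[
\tau_{0,i}=H_n^{-1/n}K^{i-(n+1)/2},\qquad\tau_{l,i}=c\,\tau_{l-1,i}^a,\qquad
B_l=G\diag(\tau_{l,1},\ldots,\tau_{l,n}).
\]
Then $\det B_0=1$. The number $\Delta=\det B_k$ does not depend on $K$ and satisfies $\Delta\geq c^{nk}H_n^{1-a^k}$.

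To check \eqref{blocks}, fix $l$ and $\zz\neq\0$, and write $\tau_i=\tau_{l-1,i}$ and $\mu=\max_i|z_i|\tau_i^b$. Then $\|B_l^{-1}B_{l-1}\zz\|=\mu/c$. Let $j$ be the last index with $z_j\neq0$, so that $\tau_j^b\leq\mu$. As $K\to\infty$, the ratios $\tau_{i+1}/\tau_i$ tend to infinity, so uniformly in $\zz$,
\[
\|B_{l-1}\zz\|\leq\sum_{i\leq j}|z_i|\tau_i\leq\mu\sum_{i\leq j}\tau_i^a\leq(1+o(1))\mu\tau_j^a\leq(1+o(1))\mu^{1/b}.
\]
Thus for large $K$, \eqref{blocks} holds with a factor $c^{-1/2}$ to spare. It therefore still holds if $B_k$ is replaced by $B_kU$, for any $U\in\SL_n(\R)$ of operator norm less than $c^{-1/2}$ with respect to $\|\cdot\|$.

Let $O$ be the set of lattices $U\Z^n$ for such $U$. Let $O'$ be the set of unimodular lattices whose nonzero vectors all have norm greater than $c$. Both sets are open and contain $\Z^n$. As $K\to\infty$, the matrix $\Delta^{-1/n}B_k$ leaves every compact subset of $\SL_n(\R)$. So by (M), we can fix $K$ and $U$ with $\Delta^{-1/n}B_kU\Z^n\in O'$. Lemma \ref{lemmablocks} then gives
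\[
\kappa_{m,n}(a)\geq(c\Delta^{1/n})^A\geq c^{(k+1)A}H_n^\theta.
\]
Letting $c\to1$ completes the proof. \qed

\section{Proof of Theorem \ref{theorempointwise}}

\begin{proof}[Proof of (i)]
For $a\geq1$, we saw in the introduction that badly approximable matrices are counterexamples. The case $a<0$ follows from the case $a=0$ by taking multiples of $(\pp,\qq)$, as was done there.

Suppose that $0<a<1$, or that $a=0$ and $m\leq n$. In both cases $a^k>0$. If $X$ is not $\epsilon\Psi_{a,A}$-approximable, then it is $(\epsilon Q^{-A},Q)$-bad for arbitrarily large $Q$. In particular, $X\qq\notin\Z^m$ for all $\qq\neq\0$. For each such $Q$, Proposition \ref{propositionkey} gives $t_1\leq E_0\lesssim1$, since the exponent of $E_0$ in \eqref{key} is positive. Hence
\[
\|\qq_1\|\lesssim1,\qquad0<\|X\qq_1-\pp_1\|=\epsilon Q^{-A}t_1^b\lesssim Q^{-A}.
\]
This is impossible for large $Q$, because the vectors $X\qq-\pp$ with $\qq$ bounded form a discrete set.

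Finally suppose that $a=0$ and $m>n$, so that $A=1$. Let $\xx$ be the first column of $X$. The set $\{q\in\Z:\dist(q\xx,\Z^m)<\epsilon/2\}$ has bounded gaps, because finitely many of the open balls of radius $\epsilon/2$ about multiples of $\xx$ cover the closure of $\Z\xx$ in $\R^m/\Z^m$. For large $Q$ this set contains some $q\in[Q/2,Q]$. Then $\qq=q\ee_1$ gives a solution of \eqref{approximable} with $\Psi=\epsilon\Psi_{0,1}$.
\end{proof}

\begin{proof}[Proof of (ii)]
We adapt the Baire category argument of \cite{FS}. For $Q_0\in\N$, let $U_{Q_0}$ be the set of $X$ such that for some $Q\geq Q_0$,
\[
\dist(X\qq,\Z^m)>\epsilon(Q)\|\qq\|\Psi_{a,A}(\|\qq\|,Q)\qquad(1\leq\|\qq\|\leq Q).
\]
These sets are open, and no matrix in their intersection is approximable. It remains to show that they are dense.

By Theorem \ref{theoremexponent}(iii), there is $\epsilon_0>0$ such that for arbitrarily large $Q$, some matrix $X_Q$ satisfies the displayed inequalities with $\epsilon_0$ in place of $\epsilon(Q)$. Given $N\in\N$, choose such a $Q\geq Q_0$ with $\epsilon(Q)<\epsilon_0/N$. For every integer matrix $Z$,
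\[
\dist(N^{-1}(X_Q+Z)\qq,\Z^m)\geq N^{-1}\dist(X_Q\qq,\Z^m),
\]
so $N^{-1}(X_Q+Z)\in U_{Q_0}$. These matrices are $1/N$-dense in $\MM$, and $N$ is arbitrary.
\end{proof}

For the last assertion of the theorem, note that every matrix is $\Psi_{a,A}$-approximable when $A=f_{m,n}(a)$, and hence also for smaller $A$. This follows from (i) if $a<1$, and was shown in the introduction if $a\geq1$. If $A>f_{m,n}(a)$, apply (ii) with $\epsilon(Q)=Q^{f_{m,n}(a)-A}$. \qed

\end{document}
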